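# Graph Motif: the exact complexity for max leaf number, and a single-exponential algorithm for independence number

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonnet and Sikora proved that Graph Motif, parameterized by the max leaf number $k$, is W[1]-hard, belongs to W[P], and can be solved in time $O^*(16^kn^{10k})$. We prove that it is W[1]-complete and can be solved in time $2^{O(k)}n^{k/2+O(1)}$. For every fixed $k$, its optimal randomized time exponent equals that of $k$-SUM.

We also solve Graph Motif deterministically in time $2^{O(k)}n^{O(1)}$ when $k$ bounds the independence number, the vertex cover number, or a common generalization of the two. This answers two questions of Bonnet and Sikora. It also yields complete dichotomies for $H$-free graphs and for deletion distance to $H$-free graphs.

## 1. Introduction

An instance of **Graph Motif** consists of an $n$-vertex graph $G=(V,E)$, a vertex coloring, and a multiset $M$ of colors with $1\le |M|\le n$. A *solution* is a connected set $R\subseteq V$ whose multiset of colors is $M$. Here a set is *connected* if it is nonempty and induces a connected subgraph. In **List Graph Motif**, each vertex may choose its color from a list.

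The *max leaf number* $\mathrm{ml}(G)$ of a connected graph is the largest number of leaves in a spanning tree. We write $\alpha(G)$ for the independence number, $N[X]$ for the closed neighborhood of $X$, and $N(X)=N[X]\setminus X$. We use *stable* for graphs and reserve *independent* for matroids. A graph is *$H$-free* if it has no induced copy of $H$. The notation $O^*$ hides polynomial factors.

### Previous results

To our knowledge, the best previous bounds for the following parameters are those of Bonnet and Sikora [4].

| Parameter $k$ | Previous result [4] | This paper |
|---|---|---|
| Max leaf number (class) | W[1]-hard, in W[P] | W[1]-complete |
| Max leaf number (time) | $O^*(16^kn^{10k})$ | $O^*(2^{O(k)}n^{k/2})$; same exponent as $k$-SUM |
| Independence number | open | $O^*(2^{O(k)})$ |
| Vertex cover number | $O^*(2^{2k\log k})$ | $O^*(2^{O(k)})$ |
| Distance to co-cluster | $O^*(2^{2k\log k})$ | $O^*(2^{O(k)})$ |
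| Vertex clique cover number | $O^*(k^{O(k)})$, given a cover | $O^*(2^{O(k)})$, no cover needed |
| Edge clique cover number | $O^*(2^{2^{O(k)}})$, or $O^*(k^{O(k)})$ given a cover | $O^*(2^{O(k)})$, no cover needed |

Fixed-parameter tractability for vertex cover number was first proved by Ganian [11]. Later work treats other parameters, including distance to threshold graphs [6], the dual parameter $n-|M|$ [8], and vertex integrity [12].

### New results

In **$k$-SUM** we are given sets $A_1,\dots,A_k$ of at most $m$ integers each and a target $t$. All numbers have absolute value at most $m^\lambda$, for a constant $\lambda$. We ask whether $a_1+\dots+a_k=t$ for some $a_i\in A_i$.

Consider bounded-error randomized algorithms on a word RAM with logarithmic word size, and define three exponents.

- $\sigma_k$ is the infimum of all $\sigma\ge1$ such that, for every $\lambda$, $k$-SUM can be solved in time $O(m^\sigma)$.
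- $\gamma_k$ is the infimum of all $\gamma\ge1$ such that Graph Motif can be solved in time $O(n^\gamma)$ on connected graphs with $\mathrm{ml}(G)\le k$.
- $\gamma_k^\star$ is the same infimum for subdivisions of the star $K_{1,k}$.

**Theorem 1.** For Graph Motif parameterized by $k=\mathrm{ml}(G)$:

(a) The problem is W[1]-complete under deterministic many-one fpt-reductions.

(b) It can be solved deterministically in time $2^{O(k)}n^{k/2+O(1)}$.

(c) For every fixed $k\ge2$, we have $\gamma_k=\gamma_k^\star=\sigma_k$.

Bonnet and Sikora derived an $n^{\Omega(k/\log k)}$ lower bound from the Exponential Time Hypothesis. Part (c) assumes no hypothesis, and transfers every upper or lower bound on $\sigma_k$ without loss. In particular, $\gamma_k\le\lceil k/2\rceil$. The inequality is strict for every odd $k\ge3$, by the recent $k$-SUM algorithm of Chan, Itakura, Ma and Yu [5].

For the second result, let $K_2+sK_1$ be an edge together with $s$ isolated vertices, and define

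$$\kappa(G)=\min\{|S|+s:\ S\subseteq V,\ s\ge0,\ G-S\text{ is }(K_2+sK_1)\text{-free}\}.$$

**Theorem 2.** Given an integer $k\ge\kappa(G)$, Graph Motif can be solved deterministically in time $2^{O(k)}n^{O(1)}$. List Graph Motif can be solved in the same time by a randomized algorithm with one-sided error.

The algorithm needs the numerical bound $k$, but no deletion set or other certificate. Theorem 2 gives the last five rows of the table:

- Taking $s=0$ bounds $\kappa$ by the vertex cover number.
- Taking $s=1$ bounds $\kappa$ by one plus the distance to co-cluster.
- Taking $S=\emptyset$ gives $\kappa\le\alpha$. In turn, $\alpha$ is at most the vertex clique cover number. It is also at most the edge clique cover number once isolated vertices are deleted, which is safe when $|M|\ge2$.

We do not optimize the constant in $2^{O(k)}$. In particular, we do not improve the $O^*(3^k)$ bound of [4] for distance to clique.

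Part (b) of the next theorem shows that $K_2+sK_1$ cannot be replaced by any graph with two or more edges, unless P = NP.

**Theorem 3.** Let $H$ be a graph with $h$ vertices. All implied constants below are absolute.

(a) If $H$ is an induced subgraph of $P_4+sK_1$ for some $s$, then Graph Motif on $H$-free graphs can be solved in time $2^{O(h)}n^{O(1)}$. Otherwise it is NP-complete on $H$-free graphs.

(b) If $H$ has at most one edge, then, given $d$, Graph Motif can be solved in time $2^{O(d+h)}n^{O(1)}$ on graphs that become $H$-free after deleting at most $d$ vertices. Otherwise it is NP-complete already for $d=1$.

Section 2 proves Theorem 1. Sections 3 and 4 prove Theorems 2 and 3, and do not depend on Section 2.

## 2. Max leaf number

Throughout this section, $G$ is connected, $n\ge3$, and $\mathrm{ml}(G)\le k$. Let $\chi(X)$ be the vector of color counts of $X\subseteq V$, and let $\mu$ be the vector of multiplicities of $M$.

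### 2.1 Describing a connected set by $k$ integers

**Lemma 4.** Every connected set $B$ satisfies $|N(B)|\le k$.

*Proof.* Take a spanning tree of $G[B]$ and attach each vertex of $N(B)$ as a leaf. Extend this tree to a spanning tree of $G$ by adding one pendant vertex at a time. No such step decreases the number of leaves. ∎

We use a structural lemma from [4, Section 4.3], based on work of Kleitman and West [13]: $G$ has at most $4k$ vertices of degree at least three, and, unless $G$ is a cycle, deleting them leaves at most $5k$ paths.

Let $S$ be the set of vertices whose degree is not two. If $G$ is a cycle, let $S$ instead consist of one arbitrary vertex. There are at most $k$ vertices of degree one. Hence $|S|\le5k$, and $G-S$ has at most $5k$ components, each of them a path. We call these paths *threads*. Only the ends of a thread have neighbors outside it. Note that $G$ has $O(n+k^2)$ edges.

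A solution disjoint from $S$ consists of $|M|$ consecutive vertices of a thread. A sliding window tests all such sets in near-linear total time. We therefore consider only solutions that meet $S$.

A *skeleton* is a connected set $B$ that is the union of a nonempty subset of $S$ and some whole threads. There are at most $2^{10k}$ skeletons, and they can be enumerated directly.

The *ports* of $B$ are the vertices of $N(B)\setminus S$. By Lemma 4, there are at most $k$ of them. Each port $u$ is an end of a thread $P_u$ disjoint from $B$. Let $P_u[x]$ be the set of the first $x$ vertices of this thread, starting at $u$.

An integer vector $x=(x_u)$ indexed by the ports is *feasible* if $0\le x_u\le|P_u|$ for every port $u$, and

$$x_u+x_v\le |P_u|\quad\text{whenever }u\ne v\text{ are ports on the same thread}.\tag{1}$$

For feasible $x$, put $R(B,x)=B\cup\bigcup_uP_u[x_u]$. This is a disjoint union.

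**Lemma 5.** The connected sets meeting $S$ are exactly the sets $R(B,x)$, where $B$ is a skeleton and $x$ is feasible.

*Proof.* Each $R(B,x)$ is connected and meets $S$.

Conversely, let $R$ be connected and meet $S$. Let $B$ consist of $R\cap S$ and all threads contained in $R$. A path between two vertices of $S$ traverses entirely every thread that it enters, so $R\cap S$ lies in one component of $G[B]$. Each thread in $B$ has a neighbor in $R\cap S$. Thus $B$ is a skeleton.

Let $P$ be a thread not contained in $R$. Each component of $G[R\cap P]$ has a neighbor in $R\cap S$, and so has the form $P_u[x_u]$ for a port $u$. Distinct components are disjoint, which gives (1). Set the remaining coordinates of $x$ to zero. ∎

We must therefore decide whether, for some skeleton $B$ and feasible $x$,

$$\sum_{u\text{ port of }B}\chi(P_u[x_u])=\mu-\chi(B).\tag{2}$$

### 2.2 Proof of Theorem 1(a) and (b)

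Fix a skeleton $B$. For each thread containing a port, list its feasible contributions to the left side of (2). A thread with $j\in\{1,2\}$ ports gives at most $n^j$ vectors.

Call these lists $L_{B,1},\dots,L_{B,k}$, padding with lists $\{0\}$ if necessary. Put $L_{B,0}=\{\chi(B)-\mu\}$. Every listed vector has $\ell_1$-norm at most $2n$. Equation (2) has a feasible solution exactly when

$$y_0+\dots+y_k=0\quad\text{for some }y_i\in L_{B,i}.\tag{3}$$

**Part (b).** Divide the threads into two groups, each containing at most $k/2+2$ ports, and put $L_{B,0}$ with the first group. Enumerate the at most $n^{k/2+2}$ sums of each group. Use sorting to find two sums, one from each group, that add to zero. Over all skeletons, this takes time $2^{O(k)}n^{k/2+O(1)}$.

**Part (a).** Hardness is proved in [4]. For membership, we use the fact that model checking of existential first-order sentences on finite relational structures, parameterized by the length of the sentence, is in W[1] [9].

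The dimension in (3) is not bounded in terms of $k$, so we cannot check the coordinates separately. Instead we use the squaring trick of Abboud, Lewi and Williams [2]:

$$\sum_{i=0}^k y_i=0\quad\Longleftrightarrow\quad\sum_{i=0}^k\sum_{j=0}^k\langle y_i,y_j\rangle=0.\tag{4}$$

Each inner product is an integer of absolute value at most $4n^2$. Put $J=4(k+1)^2n^2$.

Build a structure whose universe is the disjoint union of the set of all listed vectors and the set of integers in $[-J,J]$. Its relations are:

- a unary relation for each $L_{B,i}$, and one for the integer zero;
- the ternary relation $\langle y,y'\rangle=z$;
- the ternary relation $z+z'=z''$ on integers.

For a fixed $B$, an existential sentence of length polynomial in $k$ expresses (3). It quantifies the vectors $y_i$, their $(k+1)^2$ inner products, and the partial sums of these inner products. It checks them using the relations above, and requires the final sum to be zero. All partial sums lie in $[-J,J]$, so the sentence is correct by (4).

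The disjunction over all skeletons is an existential sentence of length $2^{O(k)}$. The structure and the sentence are computed in time $2^{O(k)}n^{O(1)}$. The reduction need not know $\mathrm{ml}(G)$, since it can use the largest number of ports of a skeleton in place of $k$. ∎

### 2.3 Proof of Theorem 1(c)

Now $k$ is a constant. Clearly $\gamma_k^\star\le\gamma_k$. We prove $\gamma_k\le\sigma_k$ and $\sigma_k\le\gamma_k^\star$. Each reduction makes polylogarithmically many calls to a randomized algorithm. Repeating each call logarithmically many times makes their total error negligible.

**Proof that $\gamma_k\le\sigma_k$.** For integers $0\le a,b\le n$,

$$a<b\quad\Longleftrightarrow\quad \lfloor b/2^h\rfloor-\lfloor a/2^h\rfloor=1\ \text{ for some integer }0\le h\le\log_2n.$$

For the forward direction, take the highest bit in which $a$ and $b$ differ. The reverse direction follows from monotonicity. Since $|P_u|\le n-1$, constraint (1) holds if and only if, for some such $h$,

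$$\left\lfloor\frac{|P_u|+1-x_v}{2^h}\right\rfloor-\left\lfloor\frac{x_u}{2^h}\right\rfloor=1.\tag{5}$$

Enumerate the skeleton $B$ and one value of $h$ for each constraint (1). There are $O(\log^kn)$ choices. For each choice, append the equations (5) to (2) as extra coordinates. This gives one vector equation

$$\sum_u f_u(x_u)=\tau.$$

It has at most $k$ variables, and each variable now ranges freely over its interval $[0,|P_u|]$.

Choose a vector $\rho$ with independent uniform entries in $\{1,\dots,n^{k+1}\}$. Replace each $f_u(x_u)$ by $\langle\rho,f_u(x_u)\rangle$, and $\tau$ by $\langle\rho,\tau\rangle$. Prefix sums along the threads give all these numbers in $O(n)$ time. Their absolute values are $O(n^{k+2})$. After padding with sets $\{0\}$, we have a $k$-SUM instance with sets of size at most $n$.

Every solution of the vector equation is preserved. A fixed non-solution becomes a solution with probability at most $n^{-k-1}$. There are $O(n^k\log^kn)$ tuples over all choices, so the probability of any false solution is $o(1)$. Hence $\gamma_k\le\sigma_k$.

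**Proof that $\sigma_k\le\gamma_k^\star$.** We combine three known devices: hashing to a convolution problem [1, 15], encoding differences of numbers by letter counts [3], and the begin and end markers of [4].

Take a $k$-SUM instance with nonempty sets. By shifting and increasing $\lambda$, we may assume that all numbers, including $t$, lie in $[0,m^\lambda]$. Fix $\varepsilon>0$.

*Step 1: prescribing the sum of the indices.* Choose a uniformly random prime $p\in[m,2m]$. For $1\le i\le k$ and $0\le j<p$, independently choose $y_i[j]$ uniformly among the elements of $A_i$ congruent to $j$ modulo $p$. If there is no such element, use any element of $A_i$.

For each of the $k$ values $s=(t\bmod p)+rp$, where $0\le r<k$, ask whether there are indices with

$$\sum_i j_i=s\qquad\text{and}\qquad\sum_i y_i[j_i]=t.\tag{6}$$

A positive answer always gives a $k$-SUM solution.

Conversely, fix a solution $(a_1,\dots,a_k)$. A nonzero difference $a-a_i$ has at most $\lambda$ prime divisors that are at least $m$, and $[m,2m]$ contains $\Omega(m/\log m)$ primes. So the expected number of pairs $(i,a)$ with $a\in A_i\setminus\{a_i\}$ and $a\equiv a_i\pmod p$ is $O(\log m)$.

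By Markov's inequality, there are $O(\log m)$ such pairs with probability at least $1/2$. Hence, with probability $\Omega(\log^{-k}m)$, we have $y_i[a_i\bmod p]=a_i$ for every $i$. In that event (6) holds for one of the $k$ values of $s$. It suffices to repeat this step $O(\log^{k+1}m)$ times.

*Step 2: splitting into digits.* Put $\beta=\lceil m^\varepsilon\rceil$, and choose a constant $d$ with $\beta^d>m^\lambda$. Let $v_{i,j}\in\{0,\dots,\beta-1\}^d$ be the vector of base-$\beta$ digits of $y_i[j]$. Let $t_0,\dots,t_{d-1}$ be the digits of $t$.

The second equation of (6) holds exactly when $\sum_i v_{i,j_i}=w$ for a vector $w$ of the form

$$w(h)=t_h+\beta q_{h+1}-q_h\qquad(0\le h<d),$$

where the carries satisfy $q_0=q_d=0$ and $0\le q_h<k$. Enumerate these $k^{d-1}$ choices.

*Step 3: the subdivided star.* The center has a color of its own. Leg $i$ consists of $p-1$ consecutive blocks, numbered away from the center. Block $j$ contains, in this order:

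1. one vertex of color *begin*;
2. for each $0\le h<d$, exactly $\beta+v_{i,j}(h)-v_{i,j-1}(h)$ vertices of color $h$;
3. one vertex of color *end*.

These counts are positive, and the tree has $O(m^{1+\varepsilon})$ vertices.

The motif contains the center's color once, and each of *begin* and *end* exactly $s$ times. It contains color $h$ with multiplicity

$$s\beta+w(h)-\sum_i v_{i,0}(h).$$

If a multiplicity is negative, or the motif is larger than the tree, treat the instance as negative.

A solution contains the center, so it consists of the center and a prefix of each leg. In any prefix, the number of *begin* vertices minus the number of *end* vertices is zero or one. It is zero exactly when the prefix consists of whole blocks. The two marker counts are therefore correct exactly when each leg $i$ contributes some number $j_i$ of whole blocks, with $\sum_i j_i=s$.

By telescoping, such a set has

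$$s\beta+\sum_i v_{i,j_i}(h)-\sum_i v_{i,0}(h)$$

vertices of color $h$. It is thus a solution exactly when $\sum_i v_{i,j_i}=w$.

We have reduced $k$-SUM to polylogarithmically many instances on subdivisions of $K_{1,k}$, each of size $O(m^{1+\varepsilon})$ and each built in near-linear time. Hence $\sigma_k\le(1+\varepsilon)\gamma_k^\star$. Letting $\varepsilon\to0$ completes the proof. ∎

## 3. The single-exponential algorithm

### 3.1 Connected bases

We solve a more general problem. Let $\mathcal M$ be a matroid on $V$ of positive rank, represented by a matrix over $\mathbb F_p$ for a prime $p$ with $3n<p\le6n$. We seek a *connected basis*: a basis of $\mathcal M$ that is connected in $G$. We write $\mathrm{cl}$ for the closure operator of $\mathcal M$.

**Graph Motif.** Give each color of multiplicity $r$ its own block of $r$ rows. Choose distinct field elements $\xi_v$ for $v\in V$. The column of $v$ is $(1,\xi_v,\dots,\xi_v^{r-1})$ in the block of its color, and zero elsewhere. Vertices whose color is absent from $M$ have zero columns.

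By the Vandermonde determinant, a set is independent exactly when no color exceeds its multiplicity. If the rank is less than $|M|$, we reject. Otherwise the solutions are exactly the connected bases.

**List Graph Motif.** Use one row for each of the $|M|$ color occurrences. An entry is an independent uniform field element if the row's color is on the vertex's list, and is zero otherwise. Reject if the rank is less than $|M|$.

A nonzero $|M|\times|M|$ minor gives a perfect matching between its vertices and the color occurrences. So every connected basis is a solution. Conversely, the minor of a fixed solution is a nonzero polynomial of degree $|M|$ in the random entries. By the Schwartz–Zippel lemma, this solution is a basis with probability at least $1-|M|/p>2/3$.

It remains to find a connected basis deterministically. We will use the following standard fact.

**Lemma 6.** If $R$ is connected and $T\subseteq R\subseteq N[T]$, then there is a connected set $K$ with $T\subseteq K\subseteq R$ and $|K|\le3|T|$.

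*Proof.* Start with $K=T$, and suppose that $G[K]$ is disconnected. Assign each vertex of $K$ to its own component, and each vertex of $R\setminus K$ to a component in which it has a neighbor. Some edge of $G[R]$ has its ends assigned to different components. Adding these ends to $K$ reduces the number of components. This happens at most $|T|-1$ times. ∎

### 3.2 Finding a small core

For $Z\subseteq V$, a *$Z$-core* is a connected independent set $D\supseteq Z$ such that $D\cup N[Z]$ spans $\mathcal M$.

A core yields a connected basis in polynomial time. Extend $D$ to a basis inside $D\cup N[Z]$. Every added vertex has a neighbor in $Z\subseteq D$, so the basis is connected.

Small cores can be found by dynamic programming over representative families, in the style of [10, 16]. Say that a set $A$ *fits* $T$ if $A\cap T=\emptyset$ and $A\cup T$ is independent. A subfamily $\widehat{\mathcal F}\subseteq\mathcal F$ is *$r$-representative* if, whenever a member of $\mathcal F$ fits a set $T$ of size at most $r$, some member of $\widehat{\mathcal F}$ also fits $T$.

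We use the following theorem of Lokshtanov, Misra, Panolan and Saurabh [14].

> Given a matroid represented over a finite field and a family $\mathcal F$ of independent sets of size $a$, one can deterministically compute an $r$-representative subfamily of size at most $\binom{a+r}{a}$. The number of field operations is polynomial in $\binom{a+r}{a}$, $|\mathcal F|$, and the dimensions of the matrix.

**Lemma 7.** Given $Z$ and $q$, in time $2^{O(q)}n^{O(1)}$ one can find a $Z$-core of size at most $q$ or determine that none exists.

*Proof.* Let $\mathcal M_Z$ be the direct sum of the free matroid on $Z$, the rank-zero matroid on $N(Z)$, and the contraction $\mathcal M/N[Z]$. Its ground set is $V$, and Gaussian elimination gives a representation.

A set $D$ spans $\mathcal M_Z$ exactly when $Z\subseteq D$ and $D\cup N[Z]$ spans $\mathcal M$. Let $r_Z$ be the rank of $\mathcal M_Z$. If $r_Z>q$, there is no core of the required size.

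Work in the direct sum of $\mathcal M$, a copy of $\mathcal M_Z$ on a disjoint copy $V'$ of $V$, and a free matroid on $2q$ dummy elements. The last summand only ensures that the rank is at least $2q$. Write $Y'$ for the copy of $Y\subseteq V$.

For $v\in V$, $1\le a\le q$ and $0\le b\le a$, let $\mathcal F(v,a,b)$ consist of the independent sets $D\cup Y'$ such that

$$D\text{ is connected},\quad v\in D,\quad Y\subseteq D,\quad |D|=a,\quad |Y|=b.$$

The cores of size $a$ are exactly the sets $D$ occurring in the families $\mathcal F(v,a,r_Z)$.

The families with $a=1$ can be computed directly. For $a\ge2$, the members of $\mathcal F(v,a,b)$ are exactly the independent disjoint unions $A_1\cup A_2$ with

$$A_1\in\mathcal F(v,a_1,b_1),\quad A_2\in\mathcal F(u,a_2,b_2),\quad uv\in E,\quad a_1+a_2=a,\quad b_1+b_2=b.\tag{7}$$

Indeed, each such union belongs to the family. Conversely, deleting an edge at $v$ from a spanning tree of $G[D]$ splits $D$, and hence $Y$, as required.

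In increasing order of $a$, we compute a $(2q-a-b)$-representative subfamily $\widehat{\mathcal F}(v,a,b)$ of size at most $4^q$. Apply (7) to the subfamilies already computed, obtaining at most $n(q+1)^2\,16^q$ candidates. Then reduce the candidates using the quoted theorem.

To verify correctness, suppose that $A_1\cup A_2$ as in (7) fits $T$, where $|T|\le2q-a-b$. Then $A_1$ fits $A_2\cup T$, which has size at most $2q-a_1-b_1$. By induction, some retained set $\widehat A_1$ fits $A_2\cup T$. Now $A_2$ fits $\widehat A_1\cup T$, so by the same argument some retained set $\widehat A_2$ does too. Thus the candidate $\widehat A_1\cup\widehat A_2$ fits $T$, and the reduction keeps some set that fits $T$.

Taking $T=\emptyset$ shows that every nonempty family has a nonempty computed subfamily. ∎

### 3.3 The exchange lemma

The main difficulty is to find a suitable set $Z$ without trying $n^{\Theta(k)}$ possibilities. We build it greedily, and allow the unknown solution to change as $Z$ grows.

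**Lemma 8.** There is a deterministic algorithm which, given $k\ge1$ and $Q\subseteq V$ with $|Q|\le k$, runs in time $2^{O(k)}n^{O(1)}$ and does one of the following:

- (A) It returns a connected basis.
- (B) It returns a stable set of size $k$ in $G-N[Q]$.
- (C) It correctly reports that there is no connected basis $R\supseteq Q$ for which $G[R]$ has a dominating set of size at most $k$.

*Proof.* We explore a search tree whose nodes are triples $(Z,F,X)$ of vertex sets. The root is $(Q,\emptyset,\emptyset)$. Informally, $Z$ holds vertices placed in the solution, $F$ holds vertices with almost no neighbors in it, and $X$ holds vertices spanned by a small protected part of it.

At a node, proceed as follows.

1. If $|Z\setminus Q|+|F|=k$, halt and return $(Z\setminus Q)\cup F$.
2. If $|X|>8k$, abandon the node.
3. Put $U=V\setminus\bigl(N[Z\cup F]\cup\mathrm{cl}(X)\bigr)$. If $U=\emptyset$, use Lemma 7 to look for a $Z$-core of size at most $8k$. If one is found, halt and return a connected basis. If none is found, abandon the node.
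4. If $U\ne\emptyset$, choose any $v\in U$ and explore the three children
$$(Z\cup\{v\},F,X),\qquad(Z,F\cup\{v\},X),\qquad(Z,F,X\cup\{v\}).$$

If the whole tree is explored without halting, report (C).

By the choice of $v$, the set $(Z\setminus Q)\cup F$ is always stable and disjoint from $N[Q]$, and $X$ is always independent. So outcomes (A) and (B) are correct. The tree has depth at most $9k$, which gives the running time.

It remains to justify (C). Suppose that a basis as described in (C) exists. Call a node *good* if there are a basis $R$ and a connected set $K\subseteq R$ such that

- (i) $Z\subseteq K$ and $R\subseteq N[K]$;
- (ii) $R\cap N[F]\subseteq K$;
- (iii) $X\subseteq\mathrm{cl}(K)$;
- (iv) $|K|\le6k+2(|Z\setminus Q|+|F|)$.

The root is good: apply Lemma 6 to the union of $Q$ and the dominating set.

*A good node that reaches step 4 has a good child.* By (i), adding vertices of $R$ to $K$ keeps $K$ connected. There are four cases.

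**Case 1: $v\in\mathrm{cl}(K)$.** Add $v$ to $X$, and keep $R$ and $K$.

**Case 2: $v\in R\setminus K$.** Add $v$ to both $Z$ and $K$.

**Case 3: $v\notin R$, and $v$ has at most one neighbor in $R$.** Add $v$ to $F$. Add its neighbor in $R$, if there is one, to $K$. This preserves (ii).

**Case 4: $v\notin R\cup\mathrm{cl}(K)$, and $v$ has at least two neighbors in $R$.** The set $K\cup\{v\}$ is independent. Extend it to a basis inside $R\cup\{v\}$. This basis has the form

$$R'=(R\setminus\{r\})\cup\{v\},\qquad r\in R\setminus K.$$

The vertex $v$ has a neighbor $u\in R\setminus\{r\}$. Put $K'=K\cup\{u,v\}$. Then $K'$ is connected and $K'\subseteq R'\subseteq N[K']$. Since $R'\subseteq R\cup\{v\}$, we also have $R'\cap N[F]\subseteq K'$. Thus $R'$ and $K'$ satisfy (i) and (ii) for the child that adds $v$ to $Z$.

In every case, the protected set only grows, so (iii) is preserved. It grows by at most two vertices, and only when $Z$ or $F$ grows, so (iv) is preserved. Hence there is a good child.

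If the algorithm does not halt earlier, it therefore reaches a good leaf. Suppose that step 1 does not halt there. Then $|K|\le8k$ by (iv). Since $X$ is independent and contained in $\mathrm{cl}(K)$, we have $|X|\le|K|\le8k$, so step 2 does not apply. As the node is a leaf, $U=\emptyset$. Consequently,

$$R\subseteq N[Z]\cup N[F]\cup\mathrm{cl}(X).$$

By (ii), $R\cap N[F]\subseteq K$. By (iii) and the independence of $R$,

$$R\cap\mathrm{cl}(X)\subseteq R\cap\mathrm{cl}(K)=K.$$

It follows that $R\subseteq K\cup N[Z]$. So $K$ is a $Z$-core of size at most $8k$, and step 3 returns a connected basis. Thus the algorithm does not report (C). ∎

Lemma 8 already settles the case of independence number. Take $Q=\emptyset$ and $k>\alpha(G)$. Outcome (B) is impossible. Every induced subgraph is dominated by any of its maximal stable sets, so outcome (C) means that there is no connected basis.

### 3.4 Proof of Theorem 2

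Rank one is trivial, so assume that the rank is at least two. For the analysis only, fix $S$ and $s$ such that $|S|+s\le k$ and $G-S$ is $(K_2+sK_1)$-free. We regard an edge as a set of two vertices.

If an edge $e$ is disjoint from $S$, then

$$\alpha(G-N[e])\le|S|+s-1<k.\tag{8}$$

It follows that, for every connected basis $R$, the graph $G[R]$ has a dominating set of size at most $k+2$. If $G[R]$ has an edge $e$ disjoint from $S$, take $e$ together with a maximal stable set of $G[R\setminus N[e]]$. Otherwise take $R\cap S$.

**Phase 1.** For each edge $e$, run Lemma 8 with $Q=e$ and parameter $k+2$. Stop if a connected basis is found. Otherwise, let $E'$ be the set of edges that gave outcome (B), and put $G'=(V,E')$.

Every edge outside $E'$ gave outcome (C). By the preceding paragraph, no connected basis contains both ends of such an edge. Hence $G$ and $G'$ have the same connected bases. By (8), every edge of $E'$ meets $S$.

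**Phase 2.** Let $S'$ be the set of ends of a maximal matching of $G'$. It is a vertex cover of $G'$ of size at most $2|S|\le2k$. For every $Z\subseteq S'$, use Lemma 7 in $G'$ to look for a $Z$-core of size at most $6k$. Accept if one is found, and reject otherwise.

Any core found yields a connected basis. Conversely, let $R$ be a connected basis. Since $|R|\ge2$, the set $Z=R\cap S'$ dominates $G'[R]$. Lemma 6 then gives a set $K$ that is connected in $G'$, with $Z\subseteq K\subseteq R$ and $|K|\le6k$. This set is a $Z$-core.

Both phases take time $2^{O(k)}n^{O(1)}$. Together with the reductions of Section 3.1, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

The reductions in [4] show that Graph Motif is NP-hard on each of the following classes:

1. subdivided stars whose center is the only vertex of its color, where that color occurs in $M$ (their reduction for distance to disjoint paths);
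2. split graphs (their reduction from Hitting Set);
3. graphs that become disjoint unions of cliques after deleting one vertex.

It is also NP-hard on claw-free graphs. In an instance of the first class, turn the neighborhood of the center into a clique. Every set matching the motif contains the center, so the new edges do not affect whether such a set is connected. Every neighborhood in the new graph is a union of at most two cliques, so the graph is claw-free. Membership in NP is immediate in all cases.

**Part (a), hardness.** Trees are $H$-free if $H$ contains a cycle. Claw-free graphs are $H$-free if $H$ contains an induced claw. Split graphs are $H$-free if $H$ contains an induced $2K_2$.

If none of these cases applies, $H$ is a disjoint union of paths. At most one of these paths has an edge, and that path has at most four vertices. So $H$ is an induced subgraph of $P_4+hK_1$.

**Part (a), algorithm.** We may assume that $G$ is $(P_4+hK_1)$-free and $|M|\ge2$. Use the matroid of Section 3.1. First test, for every edge $e$, whether $e$ is an $e$-core. Then, for every four-vertex set $Q$ inducing a $P_4$, run Lemma 8 with parameter $h+4$. Accept if either step yields a connected basis. The running time is $2^{O(h)}n^{O(1)}$.

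Suppose that a connected basis $R$ exists. If $G[R]$ is $P_4$-free, then its complement is disconnected, by Seinsche's theorem [17]. Two vertices in different components of the complement form an edge $e$ that dominates $G[R]$. Hence $e$ is an $e$-core.

Otherwise, $R$ contains a set $Q$ inducing a $P_4$. Since $\alpha(G-N[Q])<h$, outcome (B) is impossible for this $Q$. The set $Q$, together with a maximal stable set of $G[R\setminus N[Q]]$, dominates $G[R]$ and has size at most $h+3$. So outcome (C) is also impossible, and a connected basis is returned.

**Part (b).** If $H$ has at most one edge, it is an induced subgraph of $K_2+hK_1$. The input then satisfies $\kappa(G)\le d+h$, and Theorem 2 applies.

If $H$ has at least two edges, it contains an induced $K_3$, $2K_2$ or $P_3$. Hardness for $d=1$ follows from class 1, 2 or 3 above, respectively. ∎
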